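\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\PP}{\mathcal P}
\newcommand{\St}{\mathcal S}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Cone}{Cone}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Minimal models for actions of countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which actions of a countable group on a compact, metrizable, zero-dimensional space are Borel$^*$ isomorphic to minimal actions. In particular, every essentially free action of an infinite group on such a space has a free minimal Cantor model with the same simplex of measures. The assumption on dimension can be weakened but not removed: the free group of rank two has a free action with no minimal model at all.
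\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
The Jewett--Krieger theorem provides a minimal topological model for one ergodic transformation. One may ask instead for a minimal model of a whole topological system, having exactly the same invariant measures. Such models were built by Downarowicz \cite{D} for aperiodic zero-dimensional systems, by Frej and Kwa\'snicka \cite{FK} for free $\mathbb Z^d$-actions, and by Frej and Huczek \cite{FH} for free actions of amenable groups on zero-dimensional spaces. This paper deals with the three hypotheses of the last theorem. Amenability is removed, and freeness is replaced by a necessary and sufficient condition. Zero-dimensionality is weakened, and we show that for general groups it cannot be dropped.

For arbitrary countable groups, Weiss \cite{W} proved that every essentially free ergodic action has a minimal model; see also Elek \cite{E}, Zucker \cite{Z}, and Hartman and Zimhoni \cite{HZ}. These results place prescribed measures on a minimal system but do not exclude other invariant measures. Glasner and Weiss \cite{GW2} showed that stabilizers can prevent the existence of a minimal model. In higher dimension, Downarowicz, Jin, Lusky and Qiao \cite{DJLQ} asked whether every aperiodic homeomorphism has a zero-dimensional model. We answer the corresponding question for the free group in the negative. We do not settle it for amenable groups.

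The scheme of overwriting orbits near markers and saving the erased data in further rows comes from \cite{D,FK,FH}. The main difficulty here is that a limit of the modified points could carry a new invariant measure, coming from the boundaries of the overwritten regions. We rule this out by recording a flow along each boundary.

\subsection{Basic notions}
Let $G$ be a countable group with neutral element $e$. A \emph{system} $(X,G)$ is an action by homeomorphisms of a compact metrizable space. We always assume that the simplex $\PP_G(X)$ of invariant Borel probability measures, taken with the weak* topology, is nonempty. The words \emph{null}, \emph{full} and \emph{almost every} refer to all these measures at once. We write $G_x$ for the stabilizer of $x$. The action is \emph{essentially free} if $G_x=\{e\}$ for almost every $x$. For finite $F\subset G$ put
\[
O_F=\{x\in X: gx\neq x \text{ for all } g\in F\}.
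\]

\begin{defn}
Systems $(X,G)$ and $(Y,G)$ are \emph{Borel$^*$ isomorphic} if some equivariant Borel bijection $\Phi$ between full invariant subsets of $X$ and $Y$ induces a homeomorphism $\Phi^*\colon\PP_G(X)\to\PP_G(Y)$.
\end{defn}

Call a Borel set \emph{regular} if its boundary is null. The \emph{small boundary property} means that regular open sets form a base of the topology. We need less.

\begin{defn}
A system has the \emph{separation property} if, for every $g\in G$, almost every $x$ with $gx\ne x$ has a regular open neighbourhood $U$ with $U\cap gU=\emptyset$.
\end{defn}

Systems with the small boundary property, in particular zero-di\-men\-sio\-nal ones, have the separation property. So does every extension of an essentially free zero-dimensional system, whatever its dimension.

\begin{thm}\label{main}
Let $G$ be a countable group and let $(X,G)$ have the separation property. Then $(X,G)$ is Borel$^*$ isomorphic to a minimal system if and only if the following two conditions hold.
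\begin{enumerate}
\item[(A)] For every finite $F\subset G$, either $O_F$ is null or finitely many of its translates cover a full set.
\item[(B)] If an invariant measure is carried by a finite orbit, then it is the only invariant measure.
\end{enumerate}
The minimal system can be chosen so that it is zero-dimensional if $X$ has the small boundary property, and free if the action on $X$ is essentially free.
\end{thm}

Essentially free actions of infinite groups clearly satisfy (A) and (B).

\begin{cor}\label{free}
Every essentially free action of a countably infinite group with the small boundary property is Borel$^*$ isomorphic to a free minimal action on the Cantor set.
\end{cor}

The separation property cannot be omitted, even if we ask for less than a Borel$^*$ isomorphism.

\begin{thm}\label{counter}
The free group $G$ of rank two has a free equicontinuous action on a compact metrizable space $X$ with the following property. If $(Y,G)$ is minimal, or if $Y$ is zero-dimensional, then there is no affine homeomorphism $\PP_G(X)\to\PP_G(Y)$ sending every ergodic measure to an isomorphic one.
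\end{thm}

\subsection{Stabilizers}
The subgroups of $G$ form a compact subset of $\{0,1\}^G$. Let $\St$ be the smallest closed set of subgroups containing $G_x$ for almost every $x$. It is invariant under conjugation, and Borel$^*$ isomorphic systems have the same $\St$. The set $O_F$ is not null exactly when some member of $\St$ misses $F$. Call $H\in\St$ \emph{lowest} if it is minimal in $\St$ under inclusion. By compactness and Zorn's lemma, each member of $\St$ contains a lowest subgroup.

\begin{lem}\label{necessary}
Conditions \textup{(A)} and \textup{(B)} hold in every system Borel$^*$ isomorphic to a minimal one. If they hold, then either $\PP_G(X)$ consists of one measure, carried by a finite orbit, or all members of $\St$ have infinite index.
\end{lem}
\begin{proof}
Both conditions are preserved by Borel$^*$ isomorphisms. A minimal system is covered by finitely many translates of any nonempty open set, such as a non-null $O_F$, and a finite orbit in it is the whole space.

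Now assume (A) and (B), let $L\in\St$ have finite index and let $L'\in\St$. Suppose that $L'$ contains none of the finitely many conjugates of $L$. Then some finite $F\subset G\setminus L'$ meets all of them. By (A) there is a finite $D\subset G$ such that almost every stabilizer has a conjugate, by an element of $D$, which misses $F$. This is a closed condition, so $L$ satisfies it, a contradiction. Thus every $L'\in\St$ has finite index. Hence almost every orbit is finite, and (B) applies.
\end{proof}

In the first alternative the finite orbit is the required model. From now on until the end of Section~\ref{sec:min} we assume (A), the separation property, and that all members of $\St$ have infinite index.

\subsection{Marker lemma}
We use the standard device of making regular sets clopen by passing to an extension (compare the introduction of \cite{DJLQ}).

\begin{lem}[Marker lemma]\label{marker}
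The system $(X,G)$ is Borel$^*$ isomorphic to a system $(X',G)$ in which
\begin{enumerate}
\item every stabilizer contains a member of $\St$;
\item if $F$ is finite and $O_F$ is not null, then there is a clopen set $C$ such that $C\cap gC=\emptyset$ for $g\in F$ and finitely many translates of $C$ cover $X'$.
\end{enumerate}
Moreover, $X'$ is zero-dimensional if $X$ has the small boundary property, and minimal if $X$ is minimal. If $X$ is essentially free, then $x$ and $gx$ are separated by a clopen set for all $x\in X'$ and $g\ne e$.
\end{lem}
\begin{proof}
Fix $F$ with $O_F$ not null and a finite $D$ with $DO_F$ full, taking $D=\{e\}$ if $O_F$ is full. Cover almost all of $O_F$ by regular open sets $U_1,U_2,\dots$ with $U_i\cap gU_i=\emptyset$ for $g\in F$. Define the regular sets
\[
U_i'=\Bigl\{x\in U_i: Dx\not\subset\bigcup_{j<i}DU_j\Bigr\},\qquad
C_i=U_i'\setminus\bigcup_{j<i}(F\cup F^{-1})C_j,
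\]
and put $C=\bigcup_iC_i$. Then $C\cap gC=\emptyset$ for $g\in F$. By induction $\bigcup_{j\leq i}DU'_j=\bigcup_{j\leq i}DU_j$, so $D(F\cup F^{-1}\cup\{e\})C$ is full. For almost every $x$ there is $i$ with $Dx\subset\bigcup_{j<i}DU_j$. This inclusion persists on a neighbourhood of $x$, which therefore meets only finitely many $C_j$. Hence $C$ is regular.

Let $Q_1,Q_2,\dots$ list the sets $C$ obtained for all such $F$, together with a countable regular base if there is one. Let $X_0$ be the full invariant set of points $x$ with $G_x\in\St$ whose orbits avoid the boundaries of all $Q_n$ and stay in all the sets $D(F\cup F^{-1}\cup\{e\})C$. Let $X'$ be the closure of the image of $X_0$ under the map
\[
x\mapsto\bigl(x,(1_{Q_n}(gx))_{n,g}\bigr)\in X\times\{0,1\}^{\mathbb N\times G}.
\]
The projection $X'\to X$ has one-point fibres over $X_0$. So it induces a continuous bijection of the simplices and is a Borel$^*$ isomorphism. These fibres are dense in $X'$, which gives (1), (2), and minimality of $X'$ when $X$ is minimal. If the $Q_n$ include a base, the $0$--$1$ coordinates separate the points of $X'$. Finally, for an essentially free action and $F=\{g\}$, $g\neq e$, the clopen sets $C,gC,g^{-1}C$ cover $X'$, and each of them is disjoint from its translate by $g$.
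\end{proof}

We replace $X$ by $X'$. A \emph{layer} is a pair $(T,v)$, where $T$ is a $G$-set in which every stabilizer contains a member of $\St$, and $v\colon T\to X$ is equivariant. Thus $(X,\mathrm{id})$ is a layer. So is $G/H$ with $v(gH)=gx$, whenever $H\in\St$ and $H\subset G_x$. By compactness such an $x$ exists for every $H\in\St$.

\begin{cor}\label{copies}
Let $H$ be a lowest subgroup and let $K\subset G$ be finite. There are a clopen $C\subset X$ and a finite $D\subset G$ with $DC=X$ such that, in every layer, the sets $Kc$, $c\in v^{-1}(C)$, are pairwise disjoint, and $gc\mapsto gH$ $(g\in K)$ is a well-defined bijection of $Kc$ onto $KH/H$.
\end{cor}
\begin{proof}
Put $Q=K^{-1}K$. The members of $\St$ which do not contain $Q\cap H$ form a compact set, and each of them meets $G\setminus H$, because $H$ is lowest. So there is a finite $F$ with $Q\setminus H\subset F\subset G\setminus H$ such that every member of $\St$ missing $F$ contains $Q\cap H$. Take $C$ from Lemma~\ref{marker}(2). If $v(c)\in C$, then the stabilizer of $c$ misses $F$ and contains a member of $\St$. Hence $qc=c$ for $q\in Q\cap H$, while $v(qc)\notin C$ for $q\in Q\setminus H$. Both assertions follow.
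\end{proof}

\subsection{A substitute for F\o lner sets}
Fix finite symmetric sets $J_1\subset J_2\subset\cdots$ which contain $e$ and exhaust $G$. Fix also positive weights $p(s)=p(s^{-1})$, $s\in G$, with sum $1$. For subsets of a $G$-set $T$ put
\[
p(S,S')=\sum_{t\in S}\ \sum_{s\colon st\in S'}p(s)=p(S',S),\qquad \per(S)=p(S,T\setminus S).
\]

\begin{lem}\label{shapes}
There are $\kappa>0$ and, for every finite $W\subset G$, a finite nonempty $W^+\subset G$ with the following property. Let $H$ be lowest, $T=G/H$, $\eta>0$, and let $F\subset T$ and $W_1,\dots,W_n\subset G$ be finite. Then there is a finite $E\supset F$ in $T$ such that
\begin{enumerate}
\item[(a)] $p(E,S\setminus E)\leq\eta|S|+\kappa\per(S)$ for every finite $S\subset T$;
\item[(b)] for every $l\leq n$ and $t\in T$ there is $g\in W_l^+$ such that $W_lgt$ is contained in $E$ or disjoint from $E$.
\end{enumerate}
\end{lem}
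\begin{proof}
We may assume that all the sets $W$ contain $e$. Let $h$ be the infimum of $\per(S)/|S|$ over all lowest $H$ and finite nonempty $S\subset G/H$.

Suppose that $h>0$. With $\kappa=1/h$, condition (a) holds for every $E$, as its left side is at most $|S|$. Given $W$, let $i$ be least with $W\subset J_i$ and put $W^+=(J_1\cdots J_i)^{-1}J_i$. Take $E=J_1\cdots J_mF$, where $J_m$ contains all $W_l$, and let $W=W_l$. If $Wt$ misses $E$, then $g=e$ works. Otherwise $Wt$ meets $J_1\cdots J_it'$ for some $t'\in J_{i+1}\cdots J_mF$. Then $t'\in W^+t$ and $Wt'\subset E$.

Suppose that $h=0$, and put $\kappa=1$. Given $W$, let $\gamma_W=\min_{s\in W}p(s)$. Choose a lowest $H_0$ and a finite $K_0\subset G$ whose image $S_0$ in $G/H_0$ satisfies $\per(S_0)<\gamma_W|S_0|/16$. Choose $i$ with $\sum_{s\notin J_i}p(s)<\gamma_W/16$. Apply Corollary~\ref{copies} to $H_0$ and $J_iK_0$, and put $W^+=K_0D^{-1}$. For every point $t$ of every layer, $W^+t$ contains a copy $S=K_0c$ of $S_0$, and
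\begin{equation}\label{folner}
\per(S)<\gamma_W|S|/8.
\end{equation}
Decrease $\eta$ so that $\eta<\gamma_{W_l}/4$ for all $l$. Start with $E=F$. As long as there is a finite $S$ with $\per(E\cup S)<\per(E)-\eta|S\setminus E|$, replace $E$ by $E\cup S$. Each step lowers the perimeter by more than $\eta$, so the process stops. The final set satisfies (a), because
\[
\per(E\cup S)\leq\per(E)-p(E,S\setminus E)+\per(S).
\]
If (b) fails for $W=W_l$ and $t$, take $S\subset W^+t$ as in \eqref{folner}. For each $t'\in S$ there is $s\in W$ such that exactly one of $t'$, $st'$ lies in $E$. Using (a) we obtain
\begin{align*}
\gamma_W|S|&\leq p(S\setminus E,E)+p(S\cap E,T\setminus E)\\
&\leq 2p(E,S\setminus E)+\per(S)\leq2\eta|S|+3\per(S)<\gamma_W|S|,
\end{align*}
a contradiction.
\end{proof}

Condition (a) can be certified by a flow, as in the max-flow min-cut theorem. Fix a continuous map of the Cantor set $\Sigma$ onto $[0,1]$. Let $\K=(\{0,1\}\times\Sigma^G)^G$, with the shift $(g\omega)(g')=\omega(g'g)$. From $\omega(e)$ we read off $\chi(\omega)\in\{0,1\}$ and, through the fixed map, numbers $\theta_s(\omega)\in[0,1]$, $s\in G$. Define continuous functions on $\K$ by
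\begin{align*}
\beta(\omega)&=\sum_sp(s)\bigl(1-\chi(\omega)\bigr)\chi(s\omega),\\
\delta(\omega)&=\kappa\sum_sp(s)\bigl(\theta_s(\omega)-\theta_{s^{-1}}(s\omega)\bigr).
\end{align*}
Let $\K_0$ be the set of points $\omega$ such that, on the orbit of $\omega$, we have $\beta\leq\delta$ and $\chi$ is not constant.

\begin{lem}\label{flow}
\textup{(1)} If $E\subset T$ satisfies \textup{(a)}, there is an equivariant map $\omega\colon T\to\K$ such that $\chi\circ\omega=1_E$ and $\beta\leq\delta+\eta$ on $\omega(T)$.

\textup{(2)} The set $\K_0$ carries no nonzero finite invariant measure.
\end{lem}
\begin{proof}
(1) We look for $\theta\colon T\times G\to[0,1]$ such that for every $t\in T$
\[
p(E,\{t\}\setminus E)\leq\eta+\kappa\sum_sp(s)\bigl(\theta(t,s)-\theta(st,s^{-1})\bigr).
\]
These are continuous affine inequalities on a compact convex set. If they have no common solution, the Hahn--Banach theorem gives a finitely supported $u\colon T\to[0,\infty)$ such that their sum with weights $u(t)$ fails for every $\theta$. The right side of this sum is
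\[
\eta\sum_tu(t)+\kappa\sum_{t,s}p(s)\theta(t,s)\bigl(u(t)-u(st)\bigr).
\]
Take $\theta(t,s)=1$ if $u(t)>u(st)$, and $0$ otherwise. With $S_r=\{u>r\}$ we get
\[
\int_0^\infty p(E,S_r\setminus E)\,dr>\int_0^\infty\bigl(\eta|S_r|+\kappa\per(S_r)\bigr)\,dr,
\]
contrary to (a). So a solution $\theta$ exists. Lift its values to $\Sigma$ and put $\omega(t)(g)=(1_E(gt),(\theta(gt,s))_{s\in G})$.

(2) Since $p$ is symmetric, $\delta$ has integral zero for each finite invariant measure. If the measure is carried by $\K_0$, then $\beta$ vanishes along almost every orbit. But $\chi$ is constant on such an orbit.
\end{proof}

\subsection{The array space}
The model will be a subsystem of $\Lambda^G$, with the shift $(gy)(g')=y(g'g)$, where
\[
\Lambda=X^{\{0,1,2,\dots\}}\times\Bigl(\{*\}\sqcup\bigl(\{1,2,\dots,\infty\}\times\K\bigr)\Bigr)^G.
\]
Here $\{1,2,\dots,\infty\}$ is the one-point compactification and $*$ is isolated. The space $\Lambda$ is compact and metrizable, and it is zero-dimensional if $X$ is. A symbol has \emph{rows} $\lambda_0,\lambda_1,\ldots\in X$ and entries $w_s$, $s\in G$. An entry $w_s=(k,\omega)$ is called a \emph{record of level $k$}.

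We think of a pair $(g,s)$ as an edge from $g$ to $sg$. In $y\in\Lambda^G$ this edge carries the entry $w_s(y(g))$. It is an \emph{edge of} $M\subset G$ if $g,sg\in M$.

\section{The model}
Fix a countable base of $\Lambda^G$ consisting of open cylinders, each involving finitely many sites, rows and entries. List it as $V_1,V_2,\dots$ so that each member occurs infinitely often and $V_k$ involves only rows $\lambda_i$ with $i<k$.

For each $k\geq0$ we construct a finite set $R_k\ni e$ and, for every layer $(T,v)$ and every $\Omega\subset T$, a labelling $\phi_k^{v,\Omega}\colon\Omega\to\Lambda$, such that:
\begin{enumerate}
\item[(L1)] the symbol $\phi_k^{v,\Omega}(t)$ has $\lambda_i=v(t)$ for $i\geq k$, and has no record of level greater than $k$;
\item[(L2)] this symbol is a function of $v(t)$ and of $\{g\in R_k:gt\in\Omega\}$, which is continuous in $v(t)$ and is the same for all layers.
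\end{enumerate}
We write $\phi_k=\phi_k^{\mathrm{id},X}$ and $\Phi_k(x)(g)=\phi_k(gx)$. Thus $\Phi_k\colon X\to\Lambda^G$ is continuous and equivariant, and
\begin{equation}\label{interior}
\phi_k^{v,\Omega}(t)=\phi_k(v(t))\qquad\text{whenever } R_kt\subset\Omega.
\end{equation}
Finite sets $B_k,W_k,N_k\subset G$ will be chosen along the way.

\smallskip
STEP 0. Let $\phi_0^{v,\Omega}(t)$ have all rows equal to $v(t)$ and all entries equal to $*$. Put $R_0=B_0=N_0=\{e\}$.

\smallskip
STEP $k$. Choose a finite symmetric set $B_k$ containing $J_k$, $B_{k-1}$, $R_{k-1}$ and $N_{k-1}N_{k-1}^{-1}$, so large that $V_k$ involves only sites in $B_k$ and entries $w_s$ with $s\in B_k$. Choose $x_k\in X$ with $\Phi_{k-1}(x_k)\in V_k$ if possible, and arbitrarily otherwise. Let $H_k\subset G_{x_k}$ be a lowest subgroup, and consider the layer $T_k=G/H_k$, $v_k(gH_k)=gx_k$.

Lemma~\ref{shapes}, with $\eta=1/k$ and the sets $W_1,\dots,W_{k-1}$, gives a finite $E_k\subset T_k$ containing the image of $R_{k-1}B_k^2$. Lemma~\ref{flow} then gives $\omega_k\colon T_k\to\K$. Choose a finite $K_k\subset G$ which contains $R_{k-1}B_k^2$ and has image $E_k$.

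In an infinite transitive $G$-set, any finite set can be moved off any other (Neumann's separation lemma \cite{N}). So there are $n_k=2^k|B_k|$ elements $a_{k,i}\in G$ such that the sets $a_{k,i}E_k$ are pairwise disjoint. Let $A_k$ consist of $B_k$ and all products $a_{k,i}^{-1}a_{k,l}$. Apply Corollary~\ref{copies} to $H_k$ and $A_kK_k$, obtaining $C_k$ and $D_k$.

In a layer $(T,v)$, each $c\in v^{-1}(C_k)$ determines a \emph{piece} $K_kc$ of level $k$ and its \emph{buffer} $A_kK_kc$. The \emph{position} of a point $gc$ of the buffer, $g\in A_kK_k$, is $gH_k\in T_k$. The buffers are disjoint, so we have the following.
\begin{enumerate}
\item[(P)] If $t$ lies in a piece of level $k$, in position $u$, and $a\in A_k$, then $at$ lies in the buffer of this piece, in position $au$. It lies in a piece of level $k$ if and only if $au\in E_k$.
\end{enumerate}
Given $\Omega\subset T$, call a piece \emph{active} if its buffer is contained in $\Omega$. Let $\Omega'$ be $\Omega$ without the active pieces of level $k$. On $\Omega'$ put
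\[
\phi_k^{v,\Omega}=\phi_{k-1}^{v,\Omega'}.
\]
If $t$ lies in an active piece, in position $u$, let $\phi_k^{v,\Omega}(t)$ be the symbol $\phi_{k-1}^{v_k,E_k}(u)$ with two changes:
\[
\lambda_i=v(t)\quad\text{for } i\geq k,\qquad
w_s=(k,\omega_k(u))\quad\text{if } su\notin E_k.
\]
Property (L1) is clear. Property (L2) holds with $R_k=A_kK_kK_k^{-1}R_{k-1}$. Indeed, the active pieces meeting $R_{k-1}t$ are determined by finitely many clopen conditions $g\,v(t)\in C_k$ and by the set $\{g\in R_k:gt\in\Omega\}$. We finish the step by putting
\[
W_k=A_kK_kD_k^{-1},\qquad N_k=R_kB_k\cup W_kW_k^+.
\]
Note that $A_k\subset R_k\subset N_k\subset N_kN_k^{-1}\subset B_m\subset A_m$ for $m>k$.

\smallskip
We need two properties of these labellings. Call a symbol \emph{$k$-marked} if $\lambda_k\neq\lambda_{k-1}$ or if it has a record of level $k$. For finite $k$ this is an open condition.

\begin{lem}\label{marks}
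Let $m\geq k\geq1$. If $\phi_m^{v,\Omega}(t)$ is $k$-marked, then $A_kt\subset\Omega$ and $\phi_m^{v,\Omega}(a_{k,i}^{-1}a_{k,l}t)$ is not $k$-marked for $i\ne l$.
\end{lem}
\begin{proof}
For $m=k$, the point $t$ lies in an active piece by (L1). By (P), the points $a_{k,i}^{-1}a_{k,l}t$ lie in its buffer and in no piece of level $k$, so their symbols are not $k$-marked. For $m>k$ we use induction. If $t\in\Omega'$, apply the inductive assumption to $\phi_{m-1}^{v,\Omega'}$. If $t$ lies in an active piece of level $m$, apply it to $\phi_{m-1}^{v_m,E_m}$ and use (P). The two changes made in step $m$ create no $k$-marked symbol.
\end{proof}

Say that a block $y$ is \emph{$j$-standard} on a finite set $M\subset G$ if there are a layer $(T,v)$, a set $\Omega\subset T$ and $t\in T$ with $Mt\subset\Omega$ such that, for $g\in M$, the symbols $y(g)$ and $\phi_j^{v,\Omega}(gt)$ agree in the rows $\lambda_0,\dots,\lambda_j$ and in all entries $w_s$ with $sg\in M$. This property passes to subsets of $M$.

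The next lemma says that the window $N_j$ crosses the boundary of at most one piece of higher level.

\begin{lem}\label{window}
Let $m\geq j\geq1$ and $N_jt\subset\Omega$, and put $y(g)=\phi_m^{v,\Omega}(gt)$ for $g\in N_j$. Then one of the following holds.
\begin{enumerate}
\item[(I)] The block $y$ is $j$-standard on $N_j$. In particular, no edge of $N_j$ carries a record of level greater than $j$.
\item[(II)] There are $k>j$ and $u\in T_k$ such that $N'=\{g\in N_j:gu\in E_k\}$ and $N''=N_j\setminus N'$ are nonempty and $y$ is $j$-standard on each of them. An edge $(g,s)$ of $N_j$ carries a record of level greater than $j$ exactly when $g\in N'$ and $sg\in N''$, and this record is $(k,g\omega_k(u))$.
\end{enumerate}
\end{lem}
\begin{proof}
By (P), if a piece of level greater than $j$ meets a set $N_jt$, then its buffer contains this set. Such a piece cannot be active if $N_jt$ is not contained in the region being labelled. Descending through the levels, we obtain the following for every layer, region and point:
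\begin{quote}
$(*)$ if $N_jt\not\subset\Omega$ and $m\geq j$, then $\phi_m^{v,\Omega}=\phi_j^{v,\Omega^*}$ on some set $\Omega^*\subset\Omega$ containing $N_jt\cap\Omega$.
\end{quote}
Now we use induction on $m$. For $m=j$ we have (I). Let $m>j$. If $N_jt$ misses all active pieces of level $m$, apply the inductive assumption to $\phi_{m-1}^{v,\Omega'}$. Otherwise $N_jt$ lies in the buffer of an active piece, and there is $u\in T_m$ such that $gt$ has position $gu$ for all $g\in N_j$.

If $N_ju\subset E_m$, then the changes made in step $m$ affect neither the rows up to $j$ nor the edges of $N_j$. So we can apply the inductive assumption to $\phi_{m-1}^{v_m,E_m}$ and $u$.

If $N_ju\not\subset E_m$, define $N'$ and $N''$ using $k=m$. Apply $(*)$ to $\phi_{m-1}^{v_m,E_m}$ and $u$, and also to $\phi_{m-1}^{v,\Omega'}$ and $t$. This shows that $y$ is $j$-standard on $N'$ and on $N''$, and that its only records of level greater than $j$ are those written in step $m$. This is (II).
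\end{proof}

\section{The isomorphism}
By (P), the sets $a_{k,i}K_kC_k$, $i\leq n_k$, are pairwise disjoint. By \eqref{interior}, $\phi_k=\phi_{k-1}$ outside $R_{k-1}^{-1}K_kC_k$, and
\begin{equation}\label{small}
\mu(R_{k-1}^{-1}K_kC_k)\leq|R_{k-1}|/n_k\leq2^{-k}\qquad\text{for all }\mu\in\PP_G(X).
\end{equation}
Let $\tilde X$ be the set of points $x$ such that each $gx$ belongs to only finitely many of these sets. It is invariant and, by the Borel--Cantelli lemma, full. For $x\in\tilde X$ every sequence $\Phi_k(x)(g)$ is eventually constant. Put
\[
\Phi(x)=\lim_{k\to\infty}\Phi_k(x),\qquad Y=\overline{\Phi(\tilde X)}.
\]
Each $y\in Y$ is a limit of points $y_n=\Phi_{m_n}(z_n)$ with $z_n\in X$ and $m_n\to\infty$. We call them \emph{approximants} of $y$. Lemma~\ref{window} applies to their restrictions to $N_j$ for large $n$.

\begin{prop}\label{iso}
\begin{enumerate}
\item The map $\Phi$ is an equivariant Borel injection with Borel image.
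\item The set $\Phi(\tilde X)$ is full in $Y$.
\item The map $\Phi^*\colon\PP_G(X)\to\PP_G(Y)$ is an affine homeomorphism.
\end{enumerate}
\end{prop}
\begin{proof}
Statement (1) holds because $\Phi$ is a pointwise limit of continuous equivariant maps and, by (L1), $\lambda_j(\Phi(x)(e))=x$ for large $j$. To prove (2), fix $\nu\in\PP_G(Y)$.

\emph{Records of infinite level.} Let $Y_\infty$ be the invariant Borel set of points $y\in Y$ having a record of level $\infty$. Suppose that edges $(g,s)$ and $(g',s')$ of such a point carry $(\infty,\omega)$ and $(\infty,\omega')$. Choose $j$ so that both are edges of $N_j$. For large $n$ the approximants of $y$ fall under case (II) of Lemma~\ref{window}, with some $k_n\to\infty$ and $u_n\in T_{k_n}$. Therefore
\[
g^{-1}\omega=\lim_n\omega_{k_n}(u_n)=g'^{-1}\omega'.
\]
Denote this common value by $\Theta(y)$. On the orbit of $\omega_{k_n}(u_n)$ we have $\beta\leq\delta+1/k_n$, so $\beta\leq\delta$ on the orbit of $\Theta(y)$. Moreover, $\chi(g\Theta(y))=1$ and $\chi(sg\Theta(y))=0$. Thus $\Theta$ is an equivariant Borel map from $Y_\infty$ to $\K_0$. Lemma~\ref{flow}(2) gives $\nu(Y_\infty)=0$.

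\emph{Marks of finite level.} Let $M_k$ be the open set of $y\in Y$ such that $y(e)$ is $k$-marked. By Lemma~\ref{marks}, applied to approximants, the sets $a_{k,i}M_k$ are pairwise disjoint. Hence the probability that some site of $B_k$ is $k$-marked is at most $|B_k|/n_k=2^{-k}$. So for $\nu$-almost every $y$ there are $j_0$ and $x\in X$ such that, for all $j\geq j_0$, no edge of $N_j$ carries a record of level greater than $j$, and $\lambda_j(y(e))=x$.

\emph{Decoding.} Fix such $y$ and $j\geq j_0$. The absence of these records is an open condition, so for large $n$ the approximants $y_n$ fall under case (I). Recall that $R_jB_j\subset N_j$. By \eqref{interior} there is $x_n'\in X$ such that, for $g\in B_j$, the symbols $y_n(g)$ and $\phi_j(gx_n')$ agree in the rows up to $j$ and in the entries $w_s$ with $sg\in N_j$. In particular $x_n'=\lambda_j(y_n(e))$, which tends to $x$. Since $\phi_j$ is continuous, the same agreement holds between $y(g)$ and $\phi_j(gx)$.

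It follows that $\Phi_j(x)\to y$, and that $\lambda_j(y(g))=gx$ for every $g$ and all large $j$. The map $y\mapsto x$ is thus equivariant and sends $\nu$ to an invariant measure on $X$. Hence $x\in\tilde X$ and $y=\Phi(x)$ for $\nu$-almost every $y$. This proves (2).

By (1) and (2), $\Phi^*$ is an affine bijection. If $f\in C(\Lambda^G)$ depends on $d$ sites, then \eqref{small} gives
\[
\Bigl|\int f\circ\Phi\,d\mu-\int f\circ\Phi_k\,d\mu\Bigr|\leq2d\,\|f\|_\infty2^{-k}\qquad\text{for all }\mu\in\PP_G(X).
\]
So $\Phi^*$ is continuous, and (3) follows by compactness.
\end{proof}

\section{Minimality}\label{sec:min}
\begin{lem}\label{minimal}
The system $(Y,G)$ is minimal.
\end{lem}
\begin{proof}
Let $V$ be a member of our base which meets $Y$. It suffices to show that every orbit in $Y$ meets $\overline V$. The set $V$ contains some $\Phi(x)$, hence $\Phi_k(x)$ for all large $k$. So there is $j$ with $V_j=V$ and $\Phi_{j-1}(x_j)\in V$. We show that each $y\in\Phi_m(X)$, $m\geq j$, is moved into $V$ by an element of the finite set $D_j^{-1}W_j^+$. Passing to limits of approximants then finishes the proof.

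There is $g_0\in W_j^+$ such that $y$ is $j$-standard on $W_jg_0$. In case (I) of Lemma~\ref{window} any $g_0$ will do. In case (II), property (b) of $E_k$ gives $g_0$ with $W_jg_0\subset N'$ or $W_jg_0\subset N''$. Let $(T,v)$, $\Omega$ and $t$ witness that $y$ is $j$-standard on $W_jg_0$.

Since $D_jC_j=X$, there is $d\in D_j$ such that $c=d^{-1}g_0t$ lies in $v^{-1}(C_j)$. Its buffer is contained in $W_jg_0t\subset\Omega$, so its piece is active. For $g\in B_j$, the symbol $\phi_j^{v,\Omega}(gc)$ is therefore obtained by the two changes of step $j$ from
\[
\phi_{j-1}^{v_j,E_j}(gH_j)=\phi_{j-1}(gx_j),
\]
where the equality follows from \eqref{interior}. As $B_j^2\subset K_j$, these changes affect neither the rows below $j$ nor the entries $w_s$ with $s\in B_j$. For the same reason, $(gd^{-1}g_0,s)$ is an edge of $W_jg_0$ for $g,s\in B_j$. Thus $d^{-1}g_0y$ and $\Phi_{j-1}(x_j)$ agree in all coordinates involved in $V_j$, and $d^{-1}g_0y\in V$.
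\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{necessary} gives necessity and settles the case of a finite orbit. In the remaining case Proposition~\ref{iso} and Lemma~\ref{minimal} give a minimal model $Y$. If the original system has the small boundary property, then Lemma~\ref{marker} made $X$ zero-dimensional, so $Y$ is zero-dimensional too.

Suppose that the action is essentially free. Let $g\neq e$ and $y=\Phi(x)$. By Lemma~\ref{marker} there is a clopen $U\subset X$ with $x\in U$ and $gx\notin U$. For large $j$, the clopen set $U'=\{y'\in Y:\lambda_j(y'(e))\in U\}$ contains $y$ but not $gy$. Then $U'\setminus g^{-1}U'$ is a clopen neighbourhood of $y$ disjoint from its translate by $g$. So $Y$ has the separation property. Applying Lemma~\ref{marker} to $Y$ gives a free minimal model, which is zero-dimensional if $Y$ is.
\end{proof}

Corollary~\ref{free} follows, since the space of an infinite minimal zero-di\-men\-sio\-nal system is a Cantor set.

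\section{An action with no minimal model}
We now prove Theorem~\ref{counter}; the notation of the construction above is no longer in force. In a minimal system, a nonconstant continuous function is nonconstant on every orbit. We first build a free action in which every continuous real function is constant on some orbit. We then enlarge it so that every model inherits this defect.

Borsuk--Ulam theorems were used to obstruct markers in \cite{TTY}, and the Segal conjecture was used to prove such theorems for $p$-groups in \cite{B}. The use of a spectral gap to control limits of ergodic measures and of finite factors follows \cite{GW1} and \cite{AE}.

Let $G\subset SL_2(\mathbb Z)$ be the free group generated by
$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$.
Let $\Gamma_k$, $k\geq0$, consist of its elements congruent to the identity modulo $2^{k+1}$. The groups $P_k=G/\Gamma_k$ are finite $2$-groups, $P_0$ is trivial, and $G$ is a dense subgroup of $P=\varprojlim P_k$. By Selberg's theorem the congruence subgroups of $SL_2(\mathbb Z)$ have property $(\tau)$ \cite[Chapter 4]{L}. This property of a chain survives intersection with a subgroup of finite index \cite[Theorem 6]{AE}. Hence:
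\begin{enumerate}
\item[$(\tau)$] every subgroup of finite index in $G$ acts with a spectral gap on its closure in $P$, taken with Haar measure.
\end{enumerate}

\begin{lem}\label{knaster}
There is a compact metrizable space $Z$ with a free continuous action of $P$ such that every continuous $f\colon Z\to\mathbb R$ is constant on some $P$-orbit.
\end{lem}
\begin{proof}
Let $Q$ be a finite $2$-group, $A$ a finite $Q$-CW complex and $V$ a real representation of $Q$. Consider the equivariant stable cohomotopy group
\[
\pi_Q^V(A)=\varinjlim_U\,[A_+\wedge S^U,S^{V\oplus U}]^Q.
\]
It is a finitely generated abelian group and a module over the Burnside ring of $Q$, whose augmentation ideal we denote by $I$. We use the Segal conjecture, proved by Carlsson \cite{C}, in the form of \cite{AHJM}: the pro-group $(\pi_Q^V(A)/I^r\pi_Q^V(A))_r$ is naturally isomorphic to the pro-group $(\pi_Q^V(A\times EQ^{(n)}))_n$, where $EQ^{(n)}$ are the finite skeleta of a contractible free $Q$-complex. Since $Q$ is a $2$-group, some power of $I$ lies in the ideal generated by $2$. So for every $r$ there is a finite free $Q$-complex $A'$ such that
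\[
\ker\bigl(\pi_Q^V(A)\to\pi_Q^V(A\times A')\bigr)\subset2^r\pi_Q^V(A).
\]
Call a class \emph{essential} if it does not have finite odd order. For an essential class there is $r$ such that none of its odd multiples lies in $2^r\pi_Q^V(A)$. Hence it remains essential on a suitable $A\times A'$.

The Euler class $\epsilon(V)\in\pi_Q^V(A)$ is represented by $A_+\to S^0\subset S^V$. It vanishes if there is an equivariant map $A\to V\setminus\{0\}$, as one sees by pushing along rays to infinity. Let $V_k$ be the representation of $P_k$ by right translations on real functions with sum zero. We choose finite free $P_k$-complexes $Z_k$ such that $\epsilon(V_k)$ is essential on $A_k=Z_1\times\dots\times Z_k$.

For $k=0$ the space $A_0$ is a point and the class is $1\in\mathbb Z$. Given $A_k$, regard it as a $P_{k+1}$-complex. The kernel of $P_{k+1}\to P_k$ acts trivially on $A_k$, and its fixed subspace in $V_{k+1}$ is $V_k$. Restricting maps to the fixed points of this kernel defines a homomorphism
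\[
\pi_{P_{k+1}}^{V_{k+1}}(A_k)\to\pi_{P_k}^{V_k}(A_k)
\]
which sends $\epsilon(V_{k+1})$ to $\epsilon(V_k)$. So $\epsilon(V_{k+1})$ is essential on $A_k$, and hence on $A_k\times Z_{k+1}$ for a suitable $Z_{k+1}$.

The group $P$ acts freely on $Z=\prod_kZ_k$. A continuous function $f$ on $A_k$ defines an equivariant map $A_k\to V_k$, which sends $z$ to the function $a\mapsto f(az)$ minus its mean. This map has a zero, so $f$ is constant on some orbit. Functions of finitely many coordinates are dense in $C(Z)$, and the lemma follows by compactness.
\end{proof}

For a finite set $S$, let $\Cone(S)$ be $S\times[0,1]$ with $S\times\{0\}$ collapsed to one point, the apex. Put
\[
X=Z\times\prod_L\Cone(G/L),
\]
where $L$ runs over the subgroups of finite index. The action of $G$ on $X$ is free. It is equicontinuous, because it extends to the profinite completion of $G$. For $b\in B=Z/P$, let $\mu_b$ be the Haar measure on the orbit $b$, with all cone coordinates at the apex.

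Suppose that $\Psi\colon\PP_G(X)\to\PP_G(Y)$ is an affine homeomorphism sending ergodic measures to isomorphic ones. Write $\nu_b=\Psi(\mu_b)$.

\begin{lem}\label{transfer}
Let $f\in C(Y)$ be real and let $k\geq1$. The set $B_k$ of all $b\in B$ such that $f$ has the same integral over all $\Gamma_k$-ergodic components of $\nu_b$ is closed and nonempty.
\end{lem}
\begin{proof}
Write $N=\Gamma_k$, let $\bar N$ be its closure in $P$, and put $\bar Z=Z/\bar N$. This is a free $P_k$-space with quotient $B$. We will deform the measures $\mu_b$ to measures whose isomorphism types determine the covering $\bar Z\to B$.

\emph{The deformation.} Choose open sets $U_1,\dots,U_n\subset\bar Z$ whose translates cover $\bar Z$ and such that, for each $i$, the sets $a\overline{U_i}$, $a\in P_k$, are pairwise disjoint. Let $\rho_i\colon\bar Z\to[0,1]$ be continuous and positive exactly on $U_i$.

Choose distinct odd primes $q_1,\dots,q_n$. For $q=q_i$, the $P_k$-module $\operatorname{Hom}(N,\mathbb F_q)$ is the first cohomology group of the Cayley graph of $P_k$. So there is an exact sequence
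\[
0\to\mathbb F_q\to\mathbb F_q[P_k]\to\mathbb F_q[P_k]^2\to\operatorname{Hom}(N,\mathbb F_q)\to0.
\]
By Maschke's theorem this module contains the regular representation. Hence $N$ has a character $\chi_i$ of order $q_i$ whose conjugates
\[
\chi_i^a(s)=\chi_i(g^{-1}sg),\qquad a=gN\in P_k,
\]
generate pairwise different groups. Put $L_i=\ker\chi_i$. On the fibre of $G/L_i\to P_k$ over $a$, the group $N$ acts as the rotation by $\chi_i^a$.

For $z\in\bar Z$ and $r\in[0,1]$ we define a product measure $\xi_{z,r}$ on $X$. On $Z$ it is the Haar measure on the $\bar N$-orbit $z$. If $z\in aU_i$, then on $\Cone(G/L_i)$ it is uniform on the fibre over $a$, placed at height $r\rho_i(a^{-1}z)$. All other coordinates are at the apex. This measure depends continuously on $(z,r)$, it is $N$-invariant, and $g\xi_{z,r}=\xi_{gz,r}$ for $g\in G$. Let $\mu_{b,r}$ be the average of the measures $\xi_{z,r}$ over all $z$ above $b$. Then $\mu_{b,0}=\mu_b$.

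Let $\Xi$ be the finite group generated by all $\chi_i^a$, and let $M$ be the intersection of their kernels. The index of $M$ in $N$ is odd, so $M$ is dense in $\bar N$. Each $\xi_{z,r}$ is a factor of the translation action of $N$ on $\bar N\times N/M$. By $(\tau)$, the group $M$ has a spectral gap on the orthogonal complement of the finite-dimensional space $L^2(N/M)$ in $L^2(\bar N\times N/M)$. This has three consequences.
\begin{enumerate}
\item[(i)] Each $\xi_{z,r}$ is $N$-ergodic. Hence $\mu_{b,r}$ is ergodic and has $|P_k|$ components under $N$, which $P_k$ permutes freely.
\item[(ii)] The character $\chi_i^a$ is an eigenvalue of $\xi_{z,1}$ if and only if $z\in aU_i$. Indeed, its eigenfunctions are $M$-invariant, so they depend only on the cone coordinates.
\item[(iii)] There are a finite $S\subset N$ and $c>0$ such that for all $z,r$, all $\psi\in\Xi$ and all $\varphi\in L^2(\xi_{z,r})$,
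\[
\|\varphi-\Pi_\psi\varphi\|^2\leq c\sum_{s\in S}\|\varphi\circ s-\psi(s)\varphi\|^2,
\]
where $\Pi_\psi$ is the projection onto the possibly zero eigenspace of $\psi$.
\end{enumerate}
These properties pass to the $N$-ergodic components of $\nu_{b,r}=\Psi(\mu_{b,r})$, which are isomorphic to the measures $\xi_{z,r}$.

\emph{A covering associated with $Y$.} Let $\tilde Z$ be the set of triples $(b,r,\zeta)$, where $\zeta$ is an $N$-ergodic component of $\nu_{b,r}$. We claim that it is compact. Let $(b_m,r_m,\zeta_m)\to(b,r,\zeta)$. For $\psi=1$ and continuous $\varphi$, the left side of (iii) is the variance of $\varphi$, so the inequality passes to the limit $\zeta$. By density it holds on $L^2(\zeta)$, and $\zeta$ is $N$-ergodic. The average of its $P_k$-translates is $\nu_{b,r}$, so $(b,r,\zeta)\in\tilde Z$.

Thus $\tilde Z$ is a compact free $P_k$-space with quotient $B\times[0,1]$, that is, a principal $P_k$-bundle. By homotopy invariance of such bundles, its restrictions $\tilde Z_0$ and $\tilde Z_1$ to $r=0$ and $r=1$ are equivariantly homeomorphic.

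By (ii), the measures $\xi_{z,1}$ with $z$ above a given $b$ are pairwise non-isomorphic. So each component $\zeta$ of $\nu_{b,1}$ is isomorphic to $\xi_{z,1}$ for exactly one such $z=\sigma(\zeta)$. This defines an equivariant bijection $\sigma\colon\tilde Z_1\to\bar Z$ over $B$. To see that it is continuous, let $\zeta_m\to\zeta$ in $\tilde Z_1$ and $\sigma(\zeta_m)\to z'$. Then $z'$ and $\sigma(\zeta)$ lie above the same point of $B$. Choose $i$ and $a$ with $\sigma(\zeta)\in aU_i$.

If $\sigma(\zeta_m)\notin aU_i$ for infinitely many $m$, then these $\zeta_m$ satisfy (iii) for $\psi=\chi_i^a$ with $\Pi_\psi=0$. This inequality passes to $\zeta$ as before, although $\chi_i^a$ is an eigenvalue of $\zeta$, a contradiction. Hence $z'\in a\overline{U_i}$. This set meets each fibre at most once, so $z'=\sigma(\zeta)$.

We have shown that $\tilde Z_0$ is equivariantly homeomorphic to $\bar Z$. The function $\zeta\mapsto\int f\,d\zeta$ is continuous on $\tilde Z_0$, so the set $B_k$ of orbits on which it is constant is closed. By Lemma~\ref{knaster} this set is nonempty.
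\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Suppose that $Y$ is minimal, and let $f\in C(Y)$ be real. The sets $B_k$ decrease, so some $b$ belongs to all of them. For the measure $\nu_b$, the conditional expectation of $f$ on the $\Gamma_k$-invariant sets is then constant for every $k$. These $\sigma$-algebras increase and generate the whole measure algebra, since $\nu_b$ is isomorphic to the Haar measure on $P$. Hence $f$ is constant $\nu_b$-almost everywhere. By minimality $\nu_b$ has full support, so $f$ is constant. Thus $Y$ is a single point, which is absurd.

If $Y$ is zero-dimensional, then its action is essentially free, because all its ergodic measures are isomorphic to measures on $X$. Corollary~\ref{free} replaces $Y$ by a minimal system, and this case has just been excluded.
\end{proof}

\begin{thebibliography}{AHJM}
\bibitem[AE]{AE} M. Ab\'ert and G. Elek, \emph{Dynamical properties of profinite actions}, Ergodic Theory Dynam. Systems 32 (2012), 1805--1835; arXiv:1005.3188.
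\bibitem[AHJM]{AHJM} J. F. Adams, J.-P. Haeberly, S. Jackowski and J. P. May, \emph{A generalization of the Segal conjecture}, Topology 27 (1988), 7--21.
\bibitem[B]{B} T. Bartsch, \emph{On the existence of Borsuk--Ulam theorems}, Topology 31 (1992), 533--543.
\bibitem[C]{C} G. Carlsson, \emph{Equivariant stable homotopy and Segal's Burnside ring conjecture}, Ann. of Math. 120 (1984), 189--224.
\bibitem[D]{D} T. Downarowicz, \emph{Minimal models for noninvertible and not uniquely ergodic systems}, Israel J. Math. 156 (2006), 93--110.
\bibitem[DJLQ]{DJLQ} T. Downarowicz, L. Jin, W. Lusky and Y. Qiao, \emph{Zero-dimensional isomorphic dynamical models}, arXiv:1811.02206.
\bibitem[E]{E} G. Elek, \emph{Free minimal actions of countable groups with invariant probability measures}, arXiv:1805.11149.
\bibitem[FH]{FH} B. Frej and D. Huczek, \emph{Minimal models for actions of amenable groups}, arXiv:1406.5243.
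\bibitem[FK]{FK} B. Frej and A. Kwa\'snicka, \emph{Minimal models for $\mathbb Z^d$-actions}, Colloq. Math. 110 (2008), 461--476.
\bibitem[GW1]{GW1} E. Glasner and B. Weiss, \emph{Kazhdan's property T and the geometry of the collection of invariant measures}, Geom. Funct. Anal. 7 (1997), 917--935.
\bibitem[GW2]{GW2} E. Glasner and B. Weiss, \emph{Uniformly recurrent subgroups}, arXiv:1402.5028.
\bibitem[HZ]{HZ} Y. Hartman and T. Zimhoni, \emph{Minimal models for free quasi-invariant and stationary actions}, arXiv:2611.20055.
\bibitem[L]{L} A. Lubotzky, \emph{Discrete groups, expanding graphs and invariant measures}, Progr. Math. 125, Birkh\"auser, 1994.
\bibitem[N]{N} P. M. Neumann, \emph{The structure of finitary permutation groups}, Arch. Math. 27 (1976), 3--17.
\bibitem[TTY]{TTY} M. Tsukamoto, M. Tsutaya and M. Yoshinaga, \emph{$G$-index, topological dynamics and the marker property}, Israel J. Math. 251 (2022), 737--764.
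\bibitem[W]{W} B. Weiss, \emph{Minimal models for free actions}, in: Dynamical systems and group actions, Contemp. Math. 567 (2012), 249--264.
\bibitem[Z]{Z} A. Zucker, \emph{A note on minimal models for pmp actions}, arXiv:1903.02251.
\end{thebibliography}

\end{document}
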